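\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\lt}{\triangleleft}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\TT}{\mathfrak t}
\newcommand{\E}{\mathcal E}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HL}{{\rm HL}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\sym}{{\rm sym}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.\/}\ }{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Shelf Cohomology of Coalgebras in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the shelf cohomology of Carter, Crans, Elhamdadi and Saito to all degrees, with the comultiplication allowed to vary, for every rack in the category of cocommutative coalgebras over a field of characteristic zero. The cochains have to satisfy a symmetry condition: without it, the known third differential cannot be completed to a complex.

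We then compute the theory in every degree for the coalgebra $k\oplus\g$ of a finite-dimensional Lie algebra, in terms of Leibniz cohomology, and for a coalgebra built from a finite rack, in terms of rack cohomology. We also determine the unrestricted second cohomology of $k\oplus\g$. For a complex semisimple $\g$, its dimension is the number of simple ideals $\mathfrak{sl}_r$ with $r\ge3$.
\end{abstract}

\section{Introduction}

Conjugation in a group and the bracket of a Lie algebra obey one and the same law when both are written as operations $q:X\otimes X\to X$ on cocommutative coalgebras. That law is self-distributivity. Carter, Crans, Elhamdadi and Saito~\cite{CCES} based a cohomology theory on this observation. Its cochains are linear maps between tensor powers of $X$, and its $2$-cocycles are the simultaneous first-order deformations of $q$ and of the comultiplication $\Delta$. The differentials are given in degrees at most $3$. The main theorems are non-vanishing statements for classes made from quandle cocycles in degrees $2$ and $3$ and from Lie algebra cocycles in degree $2$. The paper ends by asking whether one still has a cohomology theory when the components $\xi_2,\xi_3$ of a $3$-cochain $(\xi_1,\xi_2,\xi_3)$ are non-zero, and whether there is an associated spectral sequence.

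Alexandre, Bordemann, Rivi\`ere and Wagemann~\cite{ABRW} constructed a complex in all degrees for the case in which $\Delta$ is held fixed. We denote it by $K$. Kr\"ahmer and Wagemann~\cite{KW} embedded the adjoint Leibniz complex into $K$ for the coalgebra $N=k\oplus\g$, and recorded the extension of the theory of \cite{CCES} as an open problem. Elhamdadi and Zappala~\cite{EZ} proved, under additional hypotheses on $\g$, that the second cohomology with $\Delta$ fixed is that of $\g$. They also studied simultaneous deformations, and pointed out that these may be non-trivial when $\g$ is semisimple.

In this paper we construct the theory in all degrees with $\Delta$ allowed to vary, and we replace the non-vanishing statements and embeddings by complete computations. The construction applies in characteristic zero whenever the Yang--Baxter operator of $q$ is invertible. It uses cochains with the symmetry of Harrison cohomology~\cite{Har}, which in degree $2$ says that the deformed $\Delta$ is cocommutative. Some restriction is necessary: on unrestricted cochains, the first question above has a negative answer for every semisimple Lie algebra. When $q$ comes from the action of a discrete group, no symmetry is needed and the characteristic is arbitrary.

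The paper is arranged as follows. Section~\ref{racksec} fixes notation for racks in coalgebras and gives the examples. Section~\ref{cartansec} reviews rack and Leibniz cochains and proves a K\"unneth formula for them. The differential and its spectral sequence are constructed in Section~\ref{cohsec}. The main computations are in Section~\ref{relsec}. Theorem~\ref{rackthm} realizes rack and quandle cohomology in every degree. Theorems~\ref{Kthm} and~\ref{Liethm} compute the cohomology of $N$ in every degree, first with $\Delta$ fixed and then with $\Delta$ varying. Theorem~\ref{H2thm} determines the unrestricted group $H^2_\sh(N;N)$, and Corollary~\ref{nogo} is the negative result. Section~\ref{qsec} lists what remains open.

\section{Racks in Coalgebras}\label{racksec}

\subsection{Review of Shelves}

Coalgebras are counital and cocommutative over a field $k$, so that $\otimes$ is their categorical product. A {\it shelf} is a coalgebra $X$ with a coalgebra map $q(x\otimes y)=x\lt y$ such that $(x\lt y)\lt z=(x\lt z_{(1)})\lt(y\lt z_{(2)})$. We call it a {\it rack object} if the Yang--Baxter operator $R_q(x\otimes y)=y_{(1)}\otimes(x\lt y_{(2)})$ is bijective.

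A {\it point} of $X$ is a coalgebra map $M\to X$. For fixed $M$, the points of a shelf form a set-theoretic shelf. The points of a Hopf algebra form a group, with inverse given by the antipode $S$. A linear map on $X^{\otimes p}$ is determined by its value on the $p$ projections $X^{\otimes p}\to X$. We therefore write formulas in terms of points: a repeated variable is comultiplied, and an omitted variable is evaluated by the counit $\epsilon$. By cocommutativity, we may compute with points as with group-like elements. Values of cochains are not points, and they always enter linearly. Operations with a point act on a tensor factor by factor; for instance,
$$x\lt(u\otimes u')=(x\lt u)\otimes(x\lt u').$$
We put $\langle x_1,\dots,x_p\rangle=(\cdots(x_1\lt x_2)\lt\cdots)\lt x_p$.

\subsection{Augmentations}

The following is an unpointed form of the augmented rack bialgebras of \cite{ABRW}; see also \cite{KW}.

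\begin{definition}{\rm
An {\it augmentation} of a shelf $X$ consists of a cocommutative Hopf algebra $G$, a right action $X\otimes G\to X$ that is a coalgebra map, and a coalgebra map $a:X\to G$, written $a(x)=\bar x$, such that
$$x\lt y=x\cdot\bar y,\qquad \overline{x\cdot g}=g^{-1}\bar x g.$$
We write $\h$ for the space of primitive elements of $G$.}
\end{definition}

\begin{lemma}\label{auglem}
A shelf has an augmentation if and only if it is a rack object. In that case there is an augmentation to which every other one maps.
\end{lemma}
\begin{pf}
Given an augmentation, the action of $\bar y^{-1}$ inverts right translation by $y$, so $R_q$ is bijective.

Conversely, cocommutative coalgebras form a cartesian closed category with finite limits~\cite{Barr}. Hence $(X,q)$ has an automorphism group object $G$, which is a cocommutative Hopf algebra. Its points over $M$ are the automorphisms of $X\otimes M$ over $M$ that respect $\lt$. If $R_q$ is bijective, right translation by a point $y$ is such an automorphism, and we call it $\bar y$. The equation $\overline{x\cdot g}=g^{-1}\bar xg$ says exactly that $g$ respects $\lt$. Any other augmentation acts by shelf automorphisms, and so it maps to this one.
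\end{pf}

\begin{example}\label{Lieex}{\rm
For a Lie algebra $\g$, let $N=k1\oplus\g$, with $1$ group-like and $\g$ primitive. Put $1\lt1=1$, $x\lt1=x$, $1\lt x=0$ and $x\lt y=[x,y]$ for $x,y\in\g$, as in \cite{CCES}. The inclusion $N\subset U(\g)$ and the right adjoint action form an augmentation.}
\end{example}

\begin{example}\label{rackex}{\rm
Let $Q$ be a rack with inner automorphism group $\Gamma$. Let $P=k1\oplus kv$, with $1$ group-like and $v$ primitive. Define $X_Q=kQ\otimes P$ with
$$(x\otimes u)\lt(y\otimes u')=\epsilon(u')\,(x\lt y)\otimes u .$$
It is augmented by the group algebra $k\Gamma$, with $a(y\otimes u')=\epsilon(u')(-\lt y)$.}
\end{example}

\subsection{Cobar Complexes}

For a coalgebra $Y$, the graded space $\Omega Y=\bigoplus_{j\ge1}\Omega^jY$ will have one of two meanings. In the {\it full} version, $\Omega^jY=Y^{\otimes j}$. In the {\it symmetric} version, used only in characteristic zero, $\Omega Y$ is the Lie superalgebra generated by $Y$, placed in degree $1$, inside the tensor algebra. Thus $\Omega^1Y=Y$, and $\Omega^2Y$ consists of the symmetric tensors. For a point $u$ of $Y$, the cobar differential is
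$$b_uw=u\otimes w+\sum_{i=1}^j(-1)^i\Delta_iw+(-1)^{j+1}w\otimes u\qquad(w\in\Omega^jY),$$
where $\Delta_i$ comultiplies the $i$th factor.

This differential is the sum of the graded commutator with $u$ and the odd derivation extending $-\Delta$. So it preserves the symmetric version. Factorwise operations with points also preserve it, because they commute with permutations of the factors. For a Hopf algebra $G$, we always give $\Omega G$ the differential $b=b_1$.

\begin{lemma}\label{smooth}
The inclusion $\h\subset\Omega^1G$ is a quasi-isomorphism from $\h$ to $\Omega G$ in each of these cases:
\begin{itemize}
\item[{\rm(a)}] $k$ has characteristic zero and the symmetric version is used;
\item[{\rm(b)}] $G$ is a group algebra and the full version is used.
\end{itemize}
\end{lemma}
\begin{pf}
The full complex, with $k$ added in degree zero, computes ${\rm Cotor}_G(k,k)$. In case (b), all comodules are semisimple and $\h=0$, which proves the claim.

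In case (a), Cotor depends only on the irreducible component of $1$. This component is $U(\h)$ \cite[Theorem 13.0.1]{Sw}, which is the symmetric coalgebra on $\h$. So the cohomology algebra is the exterior algebra $\Lambda\h$ \cite[XVIII.7]{Kas}. The full complex is the enveloping algebra of the symmetric one, and taking enveloping algebras commutes with cohomology \cite[Appendix B]{Qui}. Thus $U(H^*(\Omega G))=\Lambda\h$. This algebra is graded commutative and generated in degree $1$. Hence $H^*(\Omega G)$ is abelian and is concentrated in degree $1$.
\end{pf}

\section{Rack and Leibniz Cochains}\label{cartansec}

\subsection{Review of Cochains with Coefficients}

Let $G$ be a cocommutative Hopf algebra. Modules are right modules. The action on $G$ itself is $w\cdot g=g^{-1}wg$, the action on tensor products is diagonal, and the action on linear maps is $(F\cdot g)(y)=F(y\cdot g^{-1})\cdot g$. Complexes are bounded below. The shift $A[-1]$ raises degrees by one and negates the differential.

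Fix a module $Y$ and an equivariant linear map $\mu:Y\to G$. A {\it Cartan complex} over $Y$ is a complex $A$ of modules with an equivariant map $Y\otimes A\to A$, $y\otimes c\mapsto\iota_yc$, of degree $-1$, such that
\begin{equation}\label{cartan}
(d\iota_y+\iota_yd)c=c\cdot\mu(y).
\end{equation}
For racks, this is the kind of structure encoded by the differential graded bialgebra of \cite{CFLM}.

For a complex $U$ of modules, put $C^m(Y;U)=\Hom(Y^{\otimes m},U)$ and $C(Y;U)=\bigoplus_{m\ge0}C^m(Y;U)$, with the total grading. Let $\iota_y$ insert $y$ as the last argument, and let $e$ be the projection to $C^0(Y;U)=U$. An element $F$ is determined by $eF$ and the $\iota_yF$. Hence (\ref{cartan}) and $ed=de$ define an equivariant operator $d$ by induction on $m$. Its square commutes with every $\iota_y$ and is killed by $e$, so $d^2=0$. The cohomology is denoted by $H^*(Y;U)$.

If $A$ is a Cartan complex, every equivariant chain map $\varphi:A\to U$ has a unique {\it lift} to a morphism of Cartan complexes $\tilde\varphi:A\to C(Y;U)$ with $e\tilde\varphi=\varphi$. It is given by
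$$\tilde\varphi(c)(y_1,\dots,y_m)=\varphi(\iota_{y_1}\cdots\iota_{y_m}c).$$

For an augmented shelf $X$ we take $Y=X$ and $\mu(x)=1-\bar x^{-1}$. If $U$ is a single module, then
\begin{equation}\label{drack}
\begin{split}
dF(x_1,\dots,x_p)=\sum_{i=1}^p(-1)^{p-i}\big\{&F(x_1,\dots,\widehat{x_i},\dots,x_p)\\
&-F(x_1\lt x_i,\dots,x_{i-1}\lt x_i,x_{i+1},\dots,x_p)\cdot\bar x_i^{-1}\big\}.
\end{split}
\end{equation}
For $X=kQ$ and $U=k$ this computes the rack cohomology $H^*_{\rm R}(Q;k)$. For a Lie algebra we take $Y=\g$ and $G=U(\g)$, with $\mu$ the inclusion. Then
\begin{equation}\label{dleib}
\begin{split}
dF(x_1,\dots,x_p)=\sum_{i=1}^p(-1)^{p-i}\Big\{&F(\dots,\widehat{x_i},\dots)\cdot x_i\\
&-\sum_{l<i}F(\dots,[x_l,x_i],\dots,\widehat{x_i},\dots)\Big\}.
\end{split}
\end{equation}
Up to sign, this is the complex of Loday and Pirashvili~\cite{LP} for the Leibniz cohomology $\HL^*(\g;U)$, with $U$ regarded as a symmetric bimodule.

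We will often turn the argument of a coefficient into an argument of the cochain. For $F\in C^m(X;\Hom(X,U))$, define $F^\flat\in C^{m+1}(X;U)$ by
$$F^\flat(x_1,\dots,x_{m+1})=F(x_2,\dots,x_{m+1})(x_1).$$
Define $\kappa:U\to\Hom(X,U)$ by $\kappa(u)(x)=u-u\cdot\bar x^{-1}$. A map of coefficients is applied to a cochain valuewise. Separating the term $i=1$ in (\ref{drack}) gives
\begin{equation}\label{flat}
d(F^\flat)=(dF)^\flat+(-1)^{m+1}(\kappa F^\flat)^\flat .
\end{equation}

\subsection{A K\"unneth Formula}

In this subsection $Y_0$ is either a finite-dimensional Lie algebra $\g$, or $kQ$ for a finite rack $Q$, with $G=U(\g)$ or $k\Gamma$ and with $\mu$ as above. The lemma is an instance of the tensor identity for Hopf algebras. The proposition is a variant, with coefficients, of Loday's K\"unneth formula for Leibniz homology~\cite{Lod}.

\begin{lemma}\label{tensor}
If $A$ is a Cartan complex over $Y_0$ and $V$ is a complex of modules, then $A\otimes C(Y_0;V)\cong C(Y_0;A\otimes V)$.
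\end{lemma}
\begin{pf}
Make the left side a Cartan complex by
$$\iota_y(c\otimes F)=\iota_yc\otimes F+(-1)^{|c|}(c\cdot g_y)\otimes\iota_yF.$$
Here $g_y=1$ for $y\in\g$, and $g_y=\bar y^{-1}$ for $y\in Q$. Equation (\ref{cartan}) holds because $\Delta\mu(y)=\mu(y)\otimes1+g_y\otimes\mu(y)$.

Consider the lift of $1\otimes e$. For $F\in C^m(Y_0;V)$, the image of $c\otimes F$ has no component with fewer than $m$ arguments. Its component with $m$ arguments is
$$(y_1,\dots,y_m)\mapsto\pm(c\cdot g_{y_m}\cdots g_{y_1})\otimes F(y_1,\dots,y_m).$$
So the lift is triangular with invertible diagonal blocks. In each degree there are only finitely many blocks.
\end{pf}

\begin{proposition}\label{kunneth}
Let $Y=Y_0\oplus Y_1$ as modules, where $Y_1$ is finite-dimensional and $\mu(Y_1)=0$. Let $C_r\subset C(Y;U)$ consist of the cochains supported on words with exactly $r$ letters from $Y_1$. Then $C(Y;U)=\bigoplus_rC_r$ as complexes, $C_0=C(Y_0;U)$, and
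$$C_{r+1}\cong C\big(Y_0;\Hom(Y_1,C_r)[-1]\big)\cong C_r\otimes C(Y_0;Y_1^*)[-1].$$
\end{proposition}
\begin{pf}
The action preserves $Y_0$ and $Y_1$, and $d$ involves a letter $y$ only through $\mu(y)$ or the action on $y$. So each $C_r$ is a subcomplex, and it is a Cartan complex over $Y_0$.

For $y\in Y_1$, equation (\ref{cartan}) reads $d\iota_y=-\iota_yd$. Hence $F\mapsto(y\mapsto\iota_yF)$ is an equivariant chain map $C_{r+1}\to\Hom(Y_1,C_r)[-1]$. Its lift cuts a word at its last letter from $Y_1$, and so is bijective. The second isomorphism is Lemma~\ref{tensor}.
\end{pf}

\section{A Cohomology Theory in All Degrees}\label{cohsec}

\subsection{Chain Groups and Low-Degree Differentials}

For a shelf $X$, set
$$C^{n,j}=\Hom(X^{\otimes(n+1-j)},\Omega^jX),\qquad C^n=\bigoplus_{j=1}^nC^{n,j}.$$
The full version gives the chain groups of \cite{CCES}. Define $b:C^{n,j}\to C^{n+1,j+1}$ and $\partial:C^{n,j}\to C^{n+1,j}$ as follows, where $p=n+1-j$:
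\begin{align*}
bf(x_1,\dots,x_p)&=b_{\langle x_1,\dots,x_p\rangle}f(x_1,\dots,x_p),\\
\partial f(x_0,\dots,x_p)&=\sum_{i=1}^p(-1)^{p-i}\big\{f(x_0,\dots,\widehat{x_i},\dots,x_p)\lt\langle x_i,\dots,x_p\rangle\\
&\hspace{7em}-f(x_0\lt x_i,\dots,x_{i-1}\lt x_i,x_{i+1},\dots,x_p)\big\}\\
&\quad+(-1)^{p-1}\langle x_0,x_2,\dots,x_p\rangle\lt f(x_1,\dots,x_p).
\end{align*}
Define $\delta:C^{2,2}\to C^{3,1}$ by
$$\delta\eta(x,y,z)=-(x\lt z')\lt(y\lt z''),\qquad\text{where }\eta(z)=z'\otimes z''.$$
Let $\delta=0$ on all other summands, and put
$$\widetilde D=-b+(-1)^{j-1}\partial+\delta\quad\text{on }C^{n,j}.$$

In degrees $1$ and $2$, the operator $\widetilde D$ is the differential of \cite[Section 6]{CCES}:
\begin{equation}\label{D12}
\begin{gathered}
D_1f=(\partial f,\,-bf),\\
D_2(\eta_1,\eta_2)=(\partial\eta_1+\delta\eta_2,\ -b\eta_1-\partial\eta_2,\ -b\eta_2).
\end{gathered}
\end{equation}
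The three components of $D_2$ are called $d^{2,1},d^{2,2},d^{2,3}$ there. Moreover, $\partial\xi_1$ is the component $d^{3,1}(\xi_1,0,0)$ of the third differential of \cite{CCES}. We write $H^2_\sh(X;X)=\ker D_2/{\rm im}\,D_1$, formed with the full chain groups.

Let $K^n=\ker b\cap C^{n,1}$, the space of coderivations along $\langle x_1,\dots,x_n\rangle$. Up to signs and the exchange of left and right, $(K,\partial)$ is the complex of \cite{ABRW}.

\subsection{A Change of Variables}

From now on $X$ is a rack object with an augmentation $G$. Let $\cc=\Hom(X,\Omega X)$ with $(bF)(x)=b_xF(x)$. This is a complex of $G$-modules. Its cohomology $\mathcal H^j$ is the Cartier (coHochschild) cohomology of the coalgebra $X$ in the full version, and the Harrison cohomology in the symmetric version. In both versions, $\mathcal H^1$ is the space of coderivations. Define
\begin{align*}
\theta&:\Omega G\to\cc, & \theta(w)(x)&=x\cdot w,\\
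\alpha&:\cc\to\Hom(X,\Omega G), & \alpha(F)(x)&=a^{\otimes j}(F(x))\,\bar x^{-1}.
\end{align*}
Both maps are equivariant, because $\overline{x\cdot g}=g^{-1}\bar xg$. Both are chain maps. Indeed, $w\mapsto x\cdot w$ is a family of coalgebra maps sending $1$ to $x$, and $u\mapsto a(u)\bar x^{-1}$ is one sending $x$ to $1$. For $\xi\in\h$ we have
\begin{equation}\label{alphatheta}
\alpha\theta(\xi)(x)=(\bar x\xi-\xi\bar x)\bar x^{-1}=-\kappa(\xi)(x).
\end{equation}
Define also $\omega:\Hom(X,\Omega^2G)\to C^2(X;\cc^1)$ by
$$\omega(\pi)(y,z)(x)=\big((x\cdot w')\lt(y\cdot w'')\big)\cdot\bar y^{-1},\qquad\text{where }\pi(z)=w'\otimes w''.$$

We identify $f\in C^{m+j,j}$ with $F\in C^m(X;\cc^j)$ by the formula
\begin{equation}\label{untwist}
f(x_0,\dots,x_m)=F(x_1,\dots,x_m)(x_0)\cdot\bar x_1\cdots\bar x_m .
\end{equation}
In what follows, $d$ is the operator (\ref{drack}), applied for each $j$ separately.

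\begin{lemma}\label{changelem}
Under $(\ref{untwist})$, the operator $b$ becomes the differential of $\cc$, applied to values, and
$$\partial F=dF+(-1)^m\theta(\alpha F)^\flat,\qquad \delta F=-\omega(\alpha F)\ \text{ for }F\in C^0(X;\cc^2).$$
\end{lemma}
\begin{pf}
The statement about $b$ holds because points of $G$ act by coalgebra automorphisms.

Let $p=m+1$. The image under $a$ of $\langle x_i,\dots,x_p\rangle$ is $g^{-1}\bar x_ig$, where $g=\bar x_{i+1}\cdots\bar x_p$. So the $i$th pair of braces in $\partial f$ equals
\begin{align*}
\big\{&F(x_1,\dots,\widehat{x_i},\dots,x_p)(x_0)\\
&-F(x_1\lt x_i,\dots,x_{i-1}\lt x_i,x_{i+1},\dots,x_p)(x_0\cdot\bar x_i)\cdot\bar x_i^{-1}\big\}\cdot\bar x_1\cdots\bar x_p.
\end{align*}
These terms give $dF$. The last term of $\partial f$ is
$$(-1)^m\big(x_0\lt F(x_2,\dots,x_p)(x_1)\big)\cdot\bar x_2\cdots\bar x_p,$$
and it gives $(-1)^m\theta(\alpha F)^\flat$.

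Finally, write $F(z)=z'\otimes z''$ and $\alpha F(z)=w'\otimes w''$. Then
$$(x\lt z')\lt(y\lt z'')=\big((x\cdot w')\lt(y\cdot w'')\big)\cdot\bar z,$$
which gives the formula for $\delta$.
\end{pf}

\subsection{An Auxiliary Double Complex}

The operator $\partial$ need not square to zero, because $\alpha F$ need not take primitive values. To correct this, we adjoin a primitive-valued cochain $\xi$, together with a cochain $\pi$ that compares $\xi$ with $\alpha F$. Let
$$\TT=\cc\oplus\Hom(X,\h)\oplus\Hom(X,\Omega G)[-1],\qquad b(F,\xi,\pi)=(bF,\ 0,\ \alpha F-\xi-b\pi),$$
with $\Hom(X,\h)$ placed in degree $1$. This is a complex of $G$-modules. Define equivariant maps
$$\lambda:\TT\to\Hom(X,\h),\quad\lambda(F,\xi,\pi)=\xi,\qquad\quad\rho:\h\to\TT^1,\quad\rho(\xi)=(\theta\xi,-\kappa\xi,0).$$
By (\ref{alphatheta}) we have $b\rho=0$. Also $\lambda b=0$ and $\lambda\rho=-\kappa$. For $u\in C^m(X;\TT^j)$, put
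$$\nu u=(-1)^m\rho(\lambda u)^\flat,\qquad D_\E u=-bu+(-1)^{j-1}(d+\nu)u .$$
Let $\E=\bigoplus_{m,j}C^m(X;\TT^j)$, graded by $n=m+j$.

\begin{lemma}
We have $D_\E^2=0$.
\end{lemma}
\begin{pf}
The operator $b$ commutes with $d$, and $b\nu=\nu b=0$. It remains to show that $(d+\nu)^2=0$. By (\ref{flat}) and $\lambda\rho=-\kappa$,
\begin{align*}
d\nu u&=(-1)^m\rho(\lambda du)^\flat-\rho\big(\kappa(\lambda u)^\flat\big)^\flat,\\
\nu du&=(-1)^{m+1}\rho(\lambda du)^\flat,\\
\nu^2u&=\rho\big(\kappa(\lambda u)^\flat\big)^\flat.
\end{align*}
These add up to zero.
\end{pf}

The cocycles in $\TT^1$ are the triples $(F,\alpha F,0)$ with $bF=0$. By Lemma~\ref{changelem}, the cochains with such values form a subcomplex of $\E$ isomorphic to $K$.

We filter both $\E$ and $C=\bigoplus_n C^n$ by $m$. An element has {\it filtration $m$} if all its components have at least $m$ arguments, in the notation $C^m(X;-)$. The filtration is finite in each degree. We regard $C$ as the graded subspace of $\E$ consisting of the triples $(F,0,0)$. Define a projection $\Phi:\E\to C$ by
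$$\Phi(F,\xi,\pi)=F+(-1)^{n-1}\theta\pi^\flat\qquad\text{on }\E^n,$$
with the extra term $\omega(\pi)$ added on the single summand $C^0(X;\TT^3)$.

\begin{lemma}\label{Philem}
The map $\Phi D_\E-\widetilde D\Phi$ raises filtration by at least $2$. It vanishes on $\E^1$ and $\E^2$.
\end{lemma}
\begin{pf}
Let $u=(F,\xi,\pi)\in C^m(X;\TT^j)$. Modulo filtration $m+2$,
$$\Phi D_\E u\equiv-bF+(-1)^{j-1}dF+(-1)^{n-1}\theta\xi^\flat+(-1)^n\theta(\xi+b\pi-\alpha F)^\flat .$$
The terms in $\xi$ cancel. By Lemma~\ref{changelem}, what remains is $-bF+(-1)^{j-1}\partial F+(-1)^nb\theta\pi^\flat$. This is congruent to $\widetilde D\Phi u$, which proves the first claim.

For $n\le2$, the part of $C^{n+1}$ of filtration $m+2$ is zero unless $(m,j)=(0,2)$. In that case we must compare the components in $C^2(X;\cc^1)$. The component of $\Phi D_\E u$ is
$$-\theta(d\pi)^\flat+\omega(b\pi)-\omega(\alpha F).$$
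By Lemma~\ref{changelem} and (\ref{flat}), the component of $\widetilde D\Phi u$ is
$$\delta F-\partial(\theta\pi^\flat)=-\omega(\alpha F)-\theta(d\pi)^\flat+\theta\big((\kappa+\alpha\theta)\pi^\flat\big)^\flat.$$
Put $w=\pi(z)\in G$, so that $b\pi(z)=w\otimes1-\Delta w+1\otimes w$. Then
\begin{align*}
\omega(b\pi)(y,z)(x)&=x\cdot w-x\cdot\bar yw\bar y^{-1}+x\cdot a(y\cdot w)\bar y^{-1}\\
&=x\cdot\big((\kappa+\alpha\theta)(w)(y)\big).
\end{align*}
So the two components agree.
\end{pf}

\subsection{Cohomology Groups}

\begin{theorem}\label{mainthm}
Let $X$ be a rack object. Assume one of the following:
\begin{itemize}
\item[{\rm(a)}] $k$ has characteristic zero, and the symmetric chain groups are used;
\item[{\rm(b)}] $X$ is augmented by a group algebra, and the full chain groups are used.
\end{itemize}
Then $C=\bigoplus_{n\ge1}C^n$ carries a differential $D$ with these properties.
\begin{enumerate}
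\item[{\rm(1)}] $D=D_1$ on $C^1$, and $D=D_2$ on $C^2$.
\item[{\rm(2)}] For $f\in C^{n,j}$, we have $Df\equiv-bf+(-1)^{j-1}\partial f$ modulo $\bigoplus_{i<j}C^{n+1,i}$. In particular, $K$ is a subcomplex.
\item[{\rm(3)}] $(C,D)$ is quasi-isomorphic to $\E$, compatibly with the inclusions of $K$. Its cohomology is independent of the augmentation and of the choices made.
\item[{\rm(4)}] There is a spectral sequence converging to $H^{m+j}(C,D)$, with
$$E_2^{m,1}=H^{m+1}(K),\qquad E_2^{m,j}=H^m(X;\mathcal H^j)\quad(j\ge2).$$
\end{enumerate}
\end{theorem}
\begin{pf}
We cancel an acyclic part of $\E$, as is usual in homological perturbation theory. The triples $(0,\xi,\pi)$ form a subcomplex $\mathfrak a\subset\TT$, and $\mathfrak a$ is acyclic by Lemma~\ref{smooth}. Choose a graded subspace $B\subset\mathfrak a$ complementary to the cocycles. Then $\mathfrak a=B\oplus bB$, and $b$ is injective on $B$.

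For $F\in C$ and $\beta,\beta'\in\bigoplus_m C^m(X;B)$, consider the map
$$(F,\beta,\beta')\longmapsto F+(\beta-\Phi\beta)+D_\E(\beta'-\Phi\beta')\in\E.$$
Its associated graded map is $(F,\beta,\beta')\mapsto F+\beta-b\beta'$, which is bijective. So it is an isomorphism of filtered spaces. The last two terms span an acyclic subcomplex $A$, and $\E=C\oplus A$. Let $\Psi:\E\to C$ be the projection along $A$, and define $D=\Psi D_\E|_C$. Then $D^2=0$, and $\Psi$ is a quasi-isomorphism.

The maps $\Phi$ and $\Psi$ agree on $C$, and both kill $\beta-\Phi\beta$. On the remaining summand $\Psi$ is zero, while
$$\Phi D_\E(\beta'-\Phi\beta')=(\Phi D_\E-\widetilde D\Phi)(\beta'-\Phi\beta').$$
By Lemma~\ref{Philem}, it follows that $\Psi-\Phi$ raises filtration by at least $2$ and vanishes in degrees at most $3$. Applying that lemma once more, $D-\widetilde D$ raises filtration by at least $2$ and vanishes in degrees at most $2$. This proves (1) and (2). On components with $j=1$ the filtration cannot be raised, so $\Psi(F,\alpha F,0)=F$ for $F\in K$.

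Since $\mathfrak a$ is acyclic, the projection $\TT\to\cc$ is a quasi-isomorphism. The filtration of $\E$ therefore gives a spectral sequence with $E_1^{m,j}=C^m(X;\mathcal H^j)$. The operator $\nu$ vanishes for $j\ge2$, and the row $j=1$ is $K$. This proves (4).

A map of augmentations induces a map of the complexes $\E$ that is the identity on $E_1$. Hence it is a quasi-isomorphism. In case (a), every augmentation maps to the one in Lemma~\ref{auglem}. In case (b), every augmentation by a group algebra maps to the span of the group-like elements of that one. This completes the proof of (3).
\end{pf}

\begin{definition}{\rm
We denote $H^n(C,D)$ by $H^n_\sym(X;X)$ in case (a), and by $H^n_\sh(X;X)$ in case (b).}
\end{definition}

By (1), the second notation agrees with the earlier one for $n=2$. Also, $H^2_\sym(X;X)$ is the subspace of $H^2_\sh(X;X)$ represented by cocycles with $\eta_2$ symmetric.

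\section{Computations for Quandles and Lie Algebras}\label{relsec}

\subsection{Rack and Quandle Cohomology}

We use two standard facts about Cartier cohomology (see \cite{Doi} for the general theory). The cohomology of a direct sum of coalgebras is the product of the cohomologies of the summands. The cohomology of a finite-dimensional coalgebra is the Hochschild cohomology of the dual algebra.

In \cite[Section 7.1]{CCES}, quandle cocycles are placed on the coalgebra $W=k\oplus kQ$, and in degree $2$ the equation $d^{2,1}=0$ is verified. The next observation shows that a different coalgebra is needed once $d^{2,2}=0$ is imposed as well.

\begin{proposition}
Let $X$ have a basis of group-like elements. Let $q$ be self-distributive and compatible with $\Delta$, but not necessarily with $\epsilon$. Then $H^2_\sh(X;X)=0$. This applies to $W$ and to the trigonometric coalgebra of {\rm\cite{CCES}} over $\mathbb C$.
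\end{proposition}
\begin{pf}
The Cartier cohomology of $X$ vanishes in positive degrees. So every $2$-cocycle is cohomologous to one of the form $(\eta_1,0)$. For basis elements $x,y$, the element $g=x\lt y$ is a basis element or zero. The equation $d^{2,2}=0$ says that $u=\eta_1(x,y)$ satisfies $\Delta u=u\otimes g+g\otimes u$. Comparing the coefficients of $s\otimes s$ for all basis elements $s$ gives $u=0$. The trigonometric coalgebra, with generators $a$ and $b$, has the group-like basis $a\pm ib$.
\end{pf}

We use instead the coalgebra $X_Q$ of Example~\ref{rackex}. For $\phi:Q^n\to k$, define $\hat\phi\in C^{n,1}$ by
$$\hat\phi(x_1\otimes v,\,x_2\otimes1,\dots,x_n\otimes1)=\phi(x_1,\dots,x_n)\,\langle x_1,\dots,x_n\rangle\otimes v,$$
and by zero on all other basis tensors.

\begin{theorem}\label{rackthm}
Let $Q$ be a rack and $k$ any field. For every $n\ge1$, the map $\phi\mapsto\hat\phi$ induces an injection $H^n_{\rm R}(Q;k)\to H^n_\sh(X_Q;X_Q)$. If $Q$ is finite and ${\rm char}\,k\ne2$, then
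$$H^n_\sh(X_Q;X_Q)\cong\bigoplus_{\substack{r\ge1,\ n_1,\dots,n_r\ge1\\ n_1+\dots+n_r\le n}}H^{n_1}_{\rm R}(Q;k)\otimes\dots\otimes H^{n_r}_{\rm R}(Q;k).$$
If $Q$ is finite and ${\rm char}\,k=2$, each summand occurs twice.
\end{theorem}
\begin{pf}
Here $\h=0$, so $\nu=0$. Thus $\TT\to\cc$ induces a quasi-isomorphism from $\E$ to the total complex of $C(X_Q;\cc)$. Let $\cc_P$ be the complex $\cc$ of the coalgebra $P$, and let $k^Q$ be the module of functions on $Q$. Since $X_Q$ is a direct sum of copies of $P$, the inclusion $k^Q\otimes\cc_P\subset\cc$ is an equivariant quasi-isomorphism. The group $\Gamma$ acts trivially on $\cc_P$. Therefore
$$H^n_\sh(X_Q;X_Q)\cong\bigoplus_{j\ge1}H^{n-j}(X_Q;k^Q)\otimes H^j(\cc_P).$$
The dual of $P$ is $k[t]/(t^2)$. For $j\ge1$, its Hochschild cohomology $H^j(\cc_P)$ has dimension $1$ if ${\rm char}\,k\ne2$, and dimension $2$ otherwise.

Write $X_Q=Y_0\oplus Y_1$, with $Y_0=kQ\otimes1$ and $Y_1=kQ\otimes v$. Then $\mu(Y_1)=0$. The splitting $C(X_Q;k^Q)=\bigoplus_rC_r$ of Proposition~\ref{kunneth} does not require $Q$ to be finite. For trivial coefficients $\kappa=0$. So by (\ref{flat}), the map $\flat$ identifies $C_0=C(kQ;k^Q)$ with the positive-degree rack cochains of $Q$, with degrees lowered by one.

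Under (\ref{untwist}), the cochain $\hat\phi$ corresponds to $\phi\in C_0$ tensored with the coderivation $1\mapsto0$, $v\mapsto v$ of $P$. This coderivation is a non-zero class in $H^1(\cc_P)$, so we obtain the injection.

If $Q$ is finite, then $Y_1^*\cong k^Q$. By Proposition~\ref{kunneth}, the complex $C_r[-1]$ is the $(r+1)$st tensor power of the positive-degree rack complex. The formula follows.
\end{pf}

The quandle cohomology of a quandle is a direct summand of its rack cohomology~\cite{LN}. So it too embeds in $H^n_\sh(X_Q;X_Q)$ for every $n\ge1$.

\subsection{Lie Algebras with Fixed Comultiplication}

For the rest of this section, $\g$ is a Lie algebra with $2\le\dim\g<\infty$, and ${\rm char}\,k\neq2$. We take $X=N$ and $G=U(\g)$, as in Example~\ref{Lieex}. The letters $x,y,z,w$ now denote elements of $\g$. Define graded spaces
$$\mathsf H=\HL^*(\g;k),\qquad\mathsf T=\bigoplus_{r\ge0}\mathsf H[-1]^{\otimes r}.$$
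Since $\mu(1)=0$ and $\mu(x)=x$, Proposition~\ref{kunneth} applies with $Y_0=\g$ and $Y_1=k1$. For every $\g$-module $U$ it gives
\begin{equation}\label{HNU}
H^*(N;U)\cong\HL^*(\g;U)\otimes\mathsf T.
\end{equation}

The differential $b_1$ on the tensor algebra of $N$ satisfies $b_11=1\otimes1$ and vanishes on the tensor algebra of $\g$. The latter is the normalized subcomplex, so its inclusion is a quasi-isomorphism. For $F\in\cc^j$ we have
\begin{equation}\label{bN}
(bF)(1)=b_1F(1),\qquad(bF)(x)=b_1F(x)+x\otimes F(1)-(-1)^jF(1)\otimes x.
\end{equation}
We also note the following fact:
\begin{equation}\label{inj}
\text{if } l\in\g^{\otimes j},\ j\ge1,\text{ and } x\otimes l=\pm\, l\otimes x\text{ for all }x\in\g,\text{ then }l=0.
\end{equation}
Indeed, such an $l$ lies in $x\otimes\g^{\otimes(j-1)}$ for every $x\ne0$, and $\dim\g\ge2$. From (\ref{bN}) and (\ref{inj}), the coderivations of $N$ are the maps with $F(1)=0$ and $F(\g)\subset\g$.

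Extending a Leibniz cochain $\g^{\otimes n}\to\g$ by zero on tensors that contain $1$ gives an element of $K^n$. This is the embedding of \cite{KW}.

\begin{theorem}\label{Kthm}
For $X=N$, we have $H^1(K)={\rm Der}(\g)$. For $n\ge2$,
$$H^n(K)\cong\HL^n(\g;\g)\ \oplus\ \big(\HL^*(\g;\g)\otimes\mathsf H^{>0}\otimes\mathsf T\big)^{n-1},$$
where the superscript $n-1$ denotes the homogeneous part of that degree. The first summand is included by extension by zero.
\end{theorem}
\begin{pf}
A coderivation $F$ satisfies $\alpha F=F$. For $u\in\g$ we have $\theta(u)(x)=[x,u]=-\kappa(u)(x)$, and both $\theta(u)$ and $\kappa(u)$ vanish at $1$. So Lemma~\ref{changelem} and (\ref{flat}) give $(\partial F)^\flat=d(F^\flat)$ on $K$. Thus $K$ is isomorphic to the subcomplex of $C(N;\g)$ consisting of the cochains of positive degree that vanish when the first argument is $1$.

Decompose $C(N;\g)=\bigoplus_rC_r$ as in Proposition~\ref{kunneth}, and put $K_r=K\cap C_r$. Then $K=\bigoplus_rK_r$, and $K_0$ is the positive-degree part of $C_0=C(\g;\g)$. Formula (\ref{untwist}) does not alter a cochain that vanishes on all tensors containing $1$. So $K_0$ is included by extension by zero. It contributes ${\rm Der}(\g)$ in degree $1$ and $\HL^n(\g;\g)$ in degree $n\ge2$.

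Cutting a word at its last $1$ gives $K_{r+1}\cong C(\g;K_r[-1])$ for all $r\ge0$. To find $K_1$, use the exact sequence
$$0\to C(\g;K_0)\to C(\g;C_0)\xrightarrow{\ C(\g;e)\ }C(\g;\g)=C_0\to0.$$
Let $s:C_0\to C(\g;C_0)$ be the lift of the identity. The composite $C(\g;e)\,s$ is the lift of $e$, and so it is the identity. Hence $C(\g;K_0)\cong{\rm coker}\,s$.

By uniqueness of lifts, the isomorphism of Lemma~\ref{tensor} identifies $s$ with the map $c\mapsto c\otimes1$ into $C_0\otimes C(\g;k)$. Therefore
$$K_1\cong C_0\otimes C^{>0}(\g;k)[-1].$$
For $r\ge1$, the complex $K_r$ is a Cartan complex over $\g$. So Lemma~\ref{tensor} gives $K_{r+1}\cong K_r\otimes C(\g;k)[-1]$. Taking cohomology and summing over $r$ finishes the proof.
\end{pf}

In particular, if $Z(\g)$ denotes the center, then
$$H^2(K)\cong\HL^2(\g;\g)\oplus\Hom(\g/[\g,\g],Z(\g)).$$

\begin{remark}{\rm
A Lie algebra cocycle of degree $n\ge2$ is therefore non-trivial in $K$ exactly when it is non-trivial as a Leibniz cocycle. For $n=2$ this recovers the injectivity theorem of \cite{CCES}. For $n=3$ the corresponding injectivity statement is false. Take $\g=\mathfrak{sl}_2\oplus kc$ in characteristic zero, with Killing form $(\ ,\ )$. The cocycle $([x,y],z)c$ is non-zero in $H^3_{\rm Lie}(\g;\g)$, but it is the Leibniz coboundary of $(x,y)c$; compare \cite{Pir}.}
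\end{remark}

\subsection{Lie Algebras with Varying Comultiplication}

From now on $k$ has characteristic zero. Let $L=\bigoplus_jL_j$ be the free Lie superalgebra on the vector space $\g$, placed in degree $1$. For $j\ge2$, define the $\g$-module
$$O_j=\Hom(\g,L_j)/L_{j-1},$$
where $l\in L_{j-1}$ is identified with the map $x\mapsto x\otimes l-(-1)^{j-1}l\otimes x$. For instance, $O_2=\Hom(\g,S^2\g)/\g$, where $S^2\g$ is the space of symmetric tensors.

\begin{theorem}\label{Liethm}
For every $n\ge1$, the inclusion of $K$ is injective on cohomology, and
$$H^n_\sym(N;N)\cong H^n(K)\ \oplus\ \bigoplus_{j=2}^n\big(\HL^*(\g;O_j)\otimes\mathsf T\big)^{n-j}.$$
\end{theorem}
\begin{pf}
We first compute $\mathcal H^j$. The inclusion $L\subset(\Omega N,b_1)$ induces the normalization quasi-isomorphism on enveloping algebras. By the Poincar\'e--Birkhoff--Witt theorem it is a direct summand of that map, and so it is a quasi-isomorphism. By (\ref{bN}), the inclusion $\Hom(N,L)\subset\cc$ is then a quasi-isomorphism as well. The differential of $\Hom(N,L)$ is the map $L_{j-1}\to\Hom(\g,L_j)$ described above, which is injective by (\ref{inj}). Hence $\mathcal H^j=O_j$ for $j\ge2$.

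Next we show that, for $j\ge2$, the surjection from the cocycles $Z^j(\TT)$ to $O_j$ has a $\g$-linear section. A cocycle is a triple $(F,0,\pi)$ with $bF=0$ and $\alpha F=b\pi$. Make the equivariant substitution $\pi'(u)=\pi(u)\bar u$, where $u$ is a point of $N$. The equations become
$$bF=0,\qquad a^{\otimes j}F(u)=b_{\bar u}\pi'(u).$$
They involve only the coalgebra structures of $N$ and $U(\g)$ and the inclusion $a$.

Symmetrization identifies $U(\g)$ with the symmetric coalgebra $S(\g)$, compatibly with $a$ and with the adjoint action. So $Z^j(\TT)$ is a rational $GL(\g)$-module, on which $\g$ acts through its adjoint representation in $\mathfrak{gl}(\g)$. The surjection to $O_j$ is $GL(\g)$-linear. By complete reducibility it has a $GL(\g)$-linear section $\sigma_j$, and this section is $\g$-linear.

The operator $b$ vanishes on cocycles, and $\nu$ vanishes for $j\ge2$. Consequently
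$$K\oplus\bigoplus_{j\ge2}C(N;\sigma_jO_j)\ \subset\ \E$$
is a direct sum of subcomplexes. Its inclusion is an isomorphism on the $E_1$-term of the spectral sequence of Theorem~\ref{mainthm}, so it is a quasi-isomorphism. Now apply (\ref{HNU}).
\end{pf}

We turn to the unrestricted group $H^2_\sh(N;N)$. Let $\Lambda^2\g$ denote the antisymmetric tensors. For a $\g$-linear map $\beta:\g\to\g\otimes\g$, write $\beta(z)=z'\otimes z''$ and put
$$c_\beta(x,y,z)=[[x,z'],[y,z'']].$$
Extend $\beta$ by $\beta(1)=0$, and extend $c_\beta$ by zero. Then
\begin{equation}\label{D2beta}
D_2(0,\beta)=(-c_\beta,0,0).
\end{equation}
Indeed, $b\beta=0$ by (\ref{bN}), and $\delta\beta=-c_\beta$ by definition. The term $x\lt\beta(y)$ of $\partial\beta$ vanishes because $1\lt\g=0$. The other two terms of $\partial\beta$ cancel by $\g$-linearity. Let
$$\mathfrak B(\g)=\{\beta\in\Hom_\g(\g,\Lambda^2\g)\ :\ c_\beta\text{ is a Leibniz coboundary}\}.$$

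\begin{theorem}\label{H2thm}
Taking the antisymmetric part of $\eta_2$ gives an exact sequence
$$0\to H^2_\sym(N;N)\to H^2_\sh(N;N)\to\mathfrak B(\g)\to0.$$
Consequently,
$$H^2_\sh(N;N)\cong\HL^2(\g;\g)\oplus\Hom(\g/[\g,\g],Z(\g))\oplus O_2^{\,\g}\oplus\mathfrak B(\g).$$
\end{theorem}
\begin{pf}
Let $(\eta_1,\eta_2)$ be a cocycle, and let $\beta$ be the antisymmetric part of $\eta_2$. A coboundary has $\beta=0$. By cocommutativity, $b$ anticommutes with the reversal of tensor factors on $\cc^2$. So $b\eta_2=0$ implies $b\beta=0$.

The $b_1$-cocycles in $N\otimes N$ form the space $(\g\otimes\g)\oplus k(1\otimes1)$, and no non-zero element of $\g^{\otimes3}$ is a $b_1$-coboundary. Thus (\ref{bN}) gives $\beta(1)\in\Lambda^2\g$ and $x\otimes\beta(1)=\beta(1)\otimes x$ for all $x$. By (\ref{inj}), $\beta(1)=0$. Then (\ref{bN}) gives $\beta(\g)\subset\Lambda^2\g$.

The cochain $b\eta_1$ is symmetric, and $\partial$ commutes with the transposition of the two factors. So the equation $b\eta_1+\partial\eta_2=0$ implies $\partial\beta=0$. As above, this says that $\beta$ is $\g$-linear.

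By (\ref{D2beta}), a $\g$-linear map $\beta$ arises in this way if and only if $c_\beta\in K^3$ is a coboundary in the symmetric complex. By Theorems~\ref{Kthm} and~\ref{Liethm}, this holds if and only if $c_\beta$ is a Leibniz coboundary. The kernel of $(\eta_1,\eta_2)\mapsto\beta$ on cohomology is $H^2_\sym(N;N)$ by definition. The final formula is the case $n=2$ of the same two theorems.
\end{pf}

\subsection{Semisimple Lie Algebras}

\begin{lemma}\label{betalem}
For $\beta\in\Hom_\g(\g,\Lambda^2\g)$, we have
$$dc_\beta(x,y,z,w)=2\,[[x,[z,w']],[y,w'']].$$
If $\g$ is semisimple and $\beta\ne0$, then $dc_\beta\ne0$.
\end{lemma}
\begin{pf}
Let $A,B$ be derivations of $\g$, and put $F(x,y)=[Ax,By]$. In (\ref{dleib}), the terms with $i=3$ contribute
$$-[[x,Az],By]-[Ax,[y,Bz]]$$
to $dF(x,y,z)$. By the Jacobi identity, the terms with $i=1,2$ contribute
$$[Ax,[y,Bz]]+[[x,Bz],Ay].$$
So $dF(x,y,z)=[[x,Bz],Ay]-[[x,Az],By]$. Since $c_\beta$ is invariant, (\ref{cartan}) gives $\iota_wdc_\beta=-d\iota_wc_\beta$. Taking $A=[-,w']$ and $B=[-,w'']$, and using antisymmetry, we obtain the formula.

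Now let $\g$ be semisimple, and let $u_i,u^i$ be dual bases for the Killing form $(\ ,\ )$. Put $\Theta(x\otimes y)=\sum_i[x,u_i]\otimes[y,u^i]$. The Casimir operator acts as $1$ on $\g$ and as $2+2\Theta$ on $\g\otimes\g$. Hence $\Theta\beta(w)=-\frac12\beta(w)$.

Suppose that $dc_\beta=0$. Substituting $z=u_i$ and $y=u^i$, and summing over $i$, gives $[[x,w'],w'']=0$ for all $x$ and $w$. By invariance of the Killing form and antisymmetry of $\beta(w)$,
$$(\Theta\beta(w),\,y\otimes x)=([y,w'],[x,w''])=(y,[[x,w'],w''])=0$$
for all $x,y$. Thus $\beta(w)=-2\Theta\beta(w)=0$.
\end{pf}

\begin{corollary}\label{sscor}
Let $\g$ be semisimple. For $n\ge2$, we have $H^n(K)=0$ and
$$H^n_\sym(N;N)\cong\bigoplus_{j=2}^nO_j^{\,\g}.$$
Moreover,
$$H^2_\sh(N;N)\cong\Hom_\g(\g,S^2\g).$$
Over $\mathbb C$, the dimension of this space is the number of simple ideals of $\g$ isomorphic to some $\mathfrak{sl}_r$ with $r\ge3$.
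\end{corollary}
\begin{pf}
By the theorem of Ntolo and Pirashvili \cite{Nto,Pir}, $\HL^m(\g;U)=0$ for $m>0$ and every finite-dimensional module $U$. So $\mathsf H=k$, the space $\mathsf T$ is one-dimensional in each degree, and $\HL^*(\g;\g)=0$. The first two claims follow from Theorems~\ref{Kthm} and~\ref{Liethm}.

By Lemma~\ref{betalem}, $\mathfrak B(\g)=0$. By complete reducibility, $O_2^{\,\g}=\Hom_\g(\g,S^2\g)$. Now apply Theorem~\ref{H2thm}.

By Kostant's theorem~\cite{Kos}, the equivariant polynomial maps $\g\to\g$ form a free module over the invariant polynomials, with basis the gradients of the basic invariants. So the dimension in question is the number of basic invariants of degree $3$. A simple Lie algebra has one such invariant if it is $\mathfrak{sl}_r$ with $r\geq3$, and none otherwise.
\end{pf}

These classes can be written down. For $s\in\Hom_\g(\g,S^2\g)$, write $s(y)=y'\otimes y''$ and set
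$$\eta_1(x,y)=\tfrac12[[x,y'],y''],\qquad\eta_2=s.$$
Since $\eta_1$ is invariant, $\iota_zd\eta_1=-d\iota_z\eta_1=\iota_zc_s$. Hence $(\eta_1,\eta_2)$ is a cocycle by (\ref{D2beta}).

Finally, the symmetry condition in Theorem~\ref{mainthm}(a) cannot simply be dropped.

\begin{corollary}\label{nogo}
Let $\g$ be semisimple, and use the full chain groups of $N$. Let $D_3:C^3\to C^4$ be any linear map such that $D_3(\xi_1,0,0)$ has $C^{4,1}$-component $d^{3,1}(\xi_1,0,0)$, as defined in {\rm\cite{CCES}}. Then $D_3D_2\ne0$, however $D_3$ is defined on $\xi_2$ and $\xi_3$.
\end{corollary}
\begin{pf}
Take $\beta(w)=\sum_i[w,u_i]\otimes u^i$, which is non-zero, antisymmetric and $\g$-linear. By (\ref{D2beta}), the $C^{4,1}$-component of $D_3D_2(0,\beta)$ is $-\partial c_\beta$. This is the extension by zero of $-dc_\beta$, which is non-zero by Lemma~\ref{betalem}.
\end{pf}

\section{Some Remaining Questions}\label{qsec}

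Theorem~\ref{mainthm} requires $R_q$ to be invertible. Does it hold for all shelves, and does part (a) have an analogue in positive characteristic? We have not compared the components of $D$ on $\xi_2$ and $\xi_3$ that raise filtration by two or more with the formulas of \cite{CCES}. Nor have we shown that the obstructions to extending a cocommutative deformation are cocycles for $D$. Are they? Can $H^*_\sym$ be described as a derived functor, as Kr\"ahmer and Wagemann ask of shelf cohomology? The spectral sequence degenerates at $E_2$ for $N$ and for $X_Q$. Is there a rack object for which it does not?

\begin{thebibliography}{99}

\bibitem{ABRW} C. Alexandre, M. Bordemann, S. Rivi\`ere and F. Wagemann, {\it Algebraic deformation quantization of Leibniz algebras}, arXiv:1810.04050.

\bibitem{Barr} M. Barr, {\it Coalgebras over a commutative ring}, J. Algebra 32 (1974), 600--610.

\bibitem{CCES} J. S. Carter, A. S. Crans, M. Elhamdadi and M. Saito, {\it Cohomology of categorical self-distributivity}, J. Homotopy Relat. Struct. 3 (2008), 13--63. References are to arXiv:math/0607417.

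\bibitem{CFLM} S. Covez, M. Farinati, V. Lebed and D. Manchon, {\it Bialgebraic approach to rack cohomology}, arXiv:1905.02754.

\bibitem{Doi} Y. Doi, {\it Homological coalgebra}, J. Math. Soc. Japan 33 (1981), 31--50.

\bibitem{EZ} M. Elhamdadi and E. Zappala, {\it Deformations of Yang--Baxter operators via $n$-Lie algebra cohomology}, arXiv:2207.13156.

\bibitem{Har} D. K. Harrison, {\it Commutative algebras and cohomology}, Trans. Amer. Math. Soc. 104 (1962), 191--204.

\bibitem{Kas} C. Kassel, {\it Quantum Groups}, Graduate Texts in Mathematics 155, Springer, 1995.

\bibitem{Kos} B. Kostant, {\it Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{KW} U. Kr\"ahmer and F. Wagemann, {\it A universal enveloping algebra for cocommutative rack bialgebras}, arXiv:1810.03335.

\bibitem{LN} R. A. Litherland and S. Nelson, {\it The Betti numbers of some finite racks}, J. Pure Appl. Algebra 178 (2003), 187--202.

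\bibitem{Lod} J.-L. Loday, {\it K\"unneth-style formula for the homology of Leibniz algebras}, Math. Z. 221 (1996), 41--47.

\bibitem{LP} J.-L. Loday and T. Pirashvili, {\it Universal enveloping algebras of Leibniz algebras and (co)homology}, Math. Ann. 296 (1993), 139--158.

\bibitem{Nto} P. Ntolo, {\it Homologie de Leibniz d'alg\`ebres de Lie semi-simples}, C. R. Acad. Sci. Paris S\'er. I Math. 318 (1994), 707--710.

\bibitem{Pir} T. Pirashvili, {\it On Leibniz homology}, Ann. Inst. Fourier 44 (1994), 401--411.

\bibitem{Qui} D. Quillen, {\it Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{Sw} M. E. Sweedler, {\it Hopf Algebras}, Benjamin, 1969.

\end{thebibliography}

\end{document}
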